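\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{{\mathbb F}}
\newcommand{\PG}{{\rm PG}}
\newcommand{\rk}{{\rm rank}}

\numberwithin{equation}{section}

\begin{document}

\title{Oval Designs and the Conjectures of Carpenter and Tonchev}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 51E21; Secondary 05B05, 94B05}


\begin{abstract}
In this paper, the oval design of an arbitrary hyperoval in
$\PG(2,2^m)$ is shown to have $2$-rank $3^m-2^m$. This was conjectured
by Carpenter in 1996 and proved by her for regular hyperovals. The
result follows from a rank formula for the hyperplanes that miss a cap
of at most $q+1$ points in $\PG(n,q)$. We also prove Tonchev's stronger
minimum rank conjecture for the oval designs defined by a quadric in
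symplectic semifield planes.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}
A hyperoval in a projective plane of even order $q$ is a set of $q+2$
points no three of which are collinear. In the Desarguesian plane
$\PG(2,q)$, a conic together with its nucleus is a hyperoval, called
{\em regular}. Many other families are known, including the
translation, Segre, Glynn, Payne, Cherowitzo, Subiaco and Adelaide
hyperovals, and there is no classification.

Bose and Shrikhande \cite{BoSh60} observed that the lines missing a
hyperoval are the points of a Steiner system, now called an oval design
(see Subsection~\ref{subsec:oval}). A basic invariant of a design is
its $p$-rank, which is the rank of its incidence matrix over $\F_p$.
For several sets of parameters, the designs coming from Desarguesian
geometries are expected to have the least $p$-rank. The best known
statement of this kind is the Hamada--Sachar conjecture on projective
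planes (see \cite{AsKe92}). The conjectures considered here are its
counterparts for oval designs.

\subsection{Polynomial functions}
 \label{subsec:poly}
Every function $F:\F_q^N\to\F_q$ is given by a unique {\em reduced}
polynomial, i.e., one of degree at most $q-1$ in each variable. Its
total degree is denoted by $\deg F$. Reducing a polynomial does not
increase its degree, and $\deg F$ is invariant under linear changes of
coordinates. We use two elementary facts.
\begin{itemize}
\item[(P1)] Suppose $F\neq 0$ vanishes outside a linear subspace $Z$ of
    codimension $r$. Then $\deg F=r(q-1)+\deg(F|_Z)$. Indeed, if $Z$ is
    given by $x_1=\dots=x_r=0$, then the reduced polynomial of $F$ is
    that of $F|_Z$ multiplied by $\prod_{i=1}^r(1-x_i^{q-1})$.
\item[(P2)] A {\em form} (homogeneous polynomial) of degree at most $q$
    that vanishes on $\F_q^N$ is the zero polynomial. Indeed, reduction
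    only replaces $x_i^q$ with $x_i$, so distinct monomials of the form
    remain distinct.
\end{itemize}

\subsection{Boolean functions and their leading forms}
 \label{subsec:lead}
Let $W=\F_2^N$, with coordinates $w_1,\dots,w_N$, and put
\[\Lambda=\F_2[w_1,\dots,w_N]/(w_1^2,\dots,w_N^2)=\bigoplus_{r}\Lambda_r .\]
For a Boolean function $f$ on $W$ with $\deg f\leq r$, denote by
$[f]_r\in\Lambda_r$ the part of degree $r$ of its reduced polynomial.
If also $\deg g\leq s$, then $[fg]_{r+s}=[f]_r[g]_s$. For any linear
space $C$ of Boolean functions, filtering by the degree gives
\begin{equation}
 \label{eq:graded}
\dim C=\sum_{r\geq 0}\dim\{[f]_r\mid f\in C,\ \deg f\leq r\}.
\end{equation}
The same holds for spaces of vectors of Boolean functions, with
$[\,\cdot\,]_r$ taken componentwise.

As the characteristic is two, $\Lambda$ is the exterior algebra of the
dual space $W^*$. Thus, $\Lambda_r$ is the space of alternating
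$r$-linear forms on $W$. A product $\lambda_1\cdots\lambda_r$ of linear
forms takes the value $\det(\lambda_i(v_j))$ at $(v_1,\dots,v_r)$. For
$\omega\in\Lambda_2$ and $\varphi\in\Lambda_r$, we have
\begin{equation}
 \label{eq:wedge}
(\omega\varphi)(v_1,\dots,v_{r+2})=\sum_{i<j}\omega(v_i,v_j)\,
\varphi(v_1,\dots,\widehat{v_i},\dots,\widehat{v_j},\dots,v_{r+2}),
\end{equation}
where a hat marks an omitted argument.

\subsection{Oval designs}
 \label{subsec:oval}
Let $\mathcal O$ be a hyperoval in a plane of order $q=2^m$ with
$m\geq 2$. Every line meets $\mathcal O$ in $0$ or $2$ points, and the
lines missing $\mathcal O$ are called {\em external}. Each point outside
$\mathcal O$ lies on $q/2$ external lines.

\begin{definition}
The {\em oval design} of $\mathcal O$ has the external lines as its
points and the points outside $\mathcal O$ as its blocks, with the
incidence of the plane.
\end{definition}

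This is a $2$-$(q(q-1)/2,\,q/2,\,1)$ design. In the dual plane, the
external lines form a {\em maximal arc of degree $q/2$}, i.e., a
nonempty set that meets every line in $0$ or $q/2$ points. Conversely,
the lines missing such an arc form a hyperoval of the dual plane.
Therefore, the oval designs from $\PG(2,q)$ are exactly the designs
that can be embedded in $\PG(2,q)$ as maximal arcs of degree $q/2$. The
following is known about the ranks.
\begin{itemize}
\item For a regular hyperoval, the $2$-rank is $3^m-2^m$. This was
    conjectured by Mackenzie \cite{Ma89} and proved by Carpenter
    \cite{Ca96}, using results of Blokhuis and Moorhouse on quadrics
    \cite{BlMo95}. For $q$ odd, the analogous $p$-ranks related to a
    conic were found by Wu \cite{Wu10}.
\item For any hyperoval in $\PG(2,2^m)$, the $2$-rank is at most
    $3^m-2^m$ (see \cite{Ca96}). {\em Carpenter's conjecture} (see
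    \cite{Ca96} and \cite[Section~2]{ToWa17}) says that equality always
    holds. For $m=4$, this was checked by computer.
\item {\em Tonchev's conjecture} \cite{To17} says that every design
    with these parameters has $2$-rank at least $3^m-2^m$, with equality
    if and only if the design can be embedded in $\PG(2,2^m)$ as a
    maximal arc. The ``if'' part is Carpenter's conjecture. The case
    $m=3$ was conjectured earlier by Brouwer and is proved in
    \cite{McToWa98}. The oval designs from the known planes of order
    $16$ were examined in \cite{Ca96,ToWa17}.
\end{itemize}

In this paper, we prove Carpenter's conjecture
(Corollary~\ref{cor:Carp}). The proof uses no equation for the
hyperoval, and it gives a rank formula for every cap of at most $q+1$
points, in any dimension and characteristic (Theorem~\ref{th:cap}). We
then prove Tonchev's conjecture for a family of oval designs that
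contains one design for each symplectic semifield of even order
(Theorem~\ref{th:sympl}). For arbitrary designs with these parameters,
the lower bound and the ``only if'' part of Tonchev's conjecture remain
open.

\section{The Code of a Desarguesian Space}
Let $q=p^h$ with $p$ prime, and let $n\geq 2$. Take the incidence matrix
of $\PG(n,q)$ with rows indexed by hyperplanes and columns indexed by
points. Denote by $\mathcal C$ the span of its columns over $\F_p$.

\begin{theorem}[\cite{MaMa68,Sm69}]
 \label{th:rank}
The dimension of $\mathcal C$ is $\binom{p+n-1}{n}^h+1$. In particular,
it is $3^m+1$ for the plane $\PG(2,2^m)$.
\end{theorem}

We need the polynomial description of the codewords. Represent
hyperplanes by nonzero vectors $x\in\F_q^{n+1}$. A point $P$ then gives
a linear form $\ell_P$, unique up to a scalar, such that the hyperplane
$x$ contains $P$ if and only if $\ell_P(x)=0$. The column of $P$ is the
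function $1-\ell_P^{q-1}$. Hence, every codeword is the restriction to
nonzero vectors of a function $c$ on $\F_q^{n+1}$ with
\begin{equation}
 \label{eq:word}
\deg c\leq q-1\quad\mbox{and}\quad c(tx)=c(x)\ \mbox{ for all }t\in\F_q^*.
\end{equation}

A {\em cap} is a set of points no three of which are collinear.
Equivalently, any three of the corresponding forms $\ell_P$ are linearly
independent.

\section{Oval Designs from Desarguesian Planes}
Take a cap $\mathcal S=\{P_1,\dots,P_k\}$ in $\PG(n,q)$ with
$1\leq k\leq q+1$, and write $\ell_i$ for $\ell_{P_i}$. For
$x\in\F_q^{n+1}$, denote
\[I(x)=\{i\mid \ell_i(x)=0\}.\]
Take a codeword that vanishes on all hyperplanes missing $\mathcal S$,
and represent it by a function $c$ satisfying (\ref{eq:word}). Thus,
$c(x)=0$ whenever $I(x)$ is empty. We show that this codeword is a
linear combination of the columns of $P_1,\dots,P_k$.

To this end, we multiply $c$ by linear forms until its support lies in
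a subspace, and then compare degrees. This device goes back to the work
of Jamison \cite{Ja77} and of Brouwer and Schrijver \cite{BrSc78} on
blocking sets. The hyperplanes meeting $\mathcal S$ are treated in two
cases.

\subsection{$|I(x)|=1$}
 \label{subsec:one}
Fix $i$ and put
\[E=\ker\ell_i,\qquad R=\prod_{j\neq i}\ell_j,\qquad F=cR.\]
If $\ell_i(x)\neq 0$, then either $R(x)=0$ or $I(x)$ is empty.
Therefore, $F$ vanishes outside $E$. Since $\deg F\leq(q-1)+(k-1)$, it
follows from (P1) that $\psi=F|_E$ is zero or has degree at most $k-1$.

We claim that $\psi$ is represented by a form $\Psi$ of degree $k-1$
(possibly the zero form). This is clear for $k=1$. For $k\geq 2$, we
have $\psi(0)=0$ and $\psi(tx)=t^{k-1}\psi(x)$ for $t\in\F_q^*$. Hence,
every monomial in the reduced polynomial of $\psi$ has degree between
$1$ and $k-1$ and congruent to $k-1$ modulo $q-1$. As $k-1\leq q$, a
degree other than $k-1$ can occur only if $k-1=q$, and then that degree
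is $1$. Replacing each such variable with its $q$th power gives $\Psi$.

Since $\mathcal S$ is a cap, the restrictions to $E$ of the $k-1$ forms
$\ell_j$ with $j\neq i$ are nonzero and pairwise non-proportional. The
form $\Psi$ vanishes at all vectors of $E\cap\ker\ell_j$. By (P2), its
restriction to this subspace is the zero polynomial, so $\ell_j|_E$
divides $\Psi$. Comparing degrees, we obtain $\Psi=a_iR|_E$ for a
constant $a_i$. This means that
\begin{equation}
 \label{eq:const}
c(x)=a_i\quad\mbox{whenever}\quad I(x)=\{i\}.
\end{equation}

Note that there are nonzero vectors $x$ with $I(x)=\{i\}$. This is
obvious for $k=1$. For $k\geq 2$, it follows from (P2), because $R|_E$
is a nonzero form of positive degree at most $q$. Consequently,
$a_i\in\F_p$, and the columns of $P_1,\dots,P_k$ are linearly
independent.

\subsection{$|I(x)|\geq 2$}
Now put
\[c'=c-\sum_{i=1}^k a_i(1-\ell_i^{q-1}).\]
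Then $\deg c'\leq q-1$ and, by (\ref{eq:const}), $c'(x)=0$ whenever
$|I(x)|\leq 1$. Suppose that $c'(v)\neq 0$ for some $v\neq 0$. Choose
such a $v$ with $|I(v)|$ as small as possible and write $I=I(v)$, so
that $|I|\geq 2$. Define
\[Z=\bigcap_{i\in I}\ker\ell_i\qquad\mbox{and}\qquad
F=c'\prod_{j\notin I}\ell_j.\]
The subspace $Z$ has codimension at least $2$ and contains $v$, and
$F(v)\neq 0$. If $x\neq 0$ and $F(x)\neq 0$, then $c'(x)\neq 0$ and
$I(x)\subseteq I$. By the choice of $v$, this forces $I(x)=I$. Thus,
$F$ vanishes outside $Z$, and (P1) gives
\[2(q-1)+\deg(F|_Z)\leq\deg F\leq(q-1)+(k-|I|)\leq 2(q-1).\]
Equality holds throughout. Therefore, $F$ is constant on $Z$ and
$k-|I|=q-1>0$. The latter shows that $F$ has a linear form as a factor,
so $F(0)=0$. This contradicts $F(0)=F(v)\neq 0$. Hence, $c'$ vanishes at
all nonzero vectors.

\subsection{The ranks}
We have shown that the codewords vanishing on all hyperplanes that miss
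$\mathcal S$ are spanned by the $k$ independent columns of
$P_1,\dots,P_k$. These codewords form the kernel of the map that
restricts $\mathcal C$ to those hyperplanes. The image of this map is
the column space of the corresponding submatrix of the incidence matrix.
Together with Theorem~\ref{th:rank}, this proves the following.

\begin{theorem}
 \label{th:cap}
Let $q=p^h$ and $n\geq 2$, and let $\mathcal S$ be a cap of $k$ points
in $\PG(n,q)$ with $1\leq k\leq q+1$. Then the incidence matrix of the
hyperplanes missing $\mathcal S$ and the points of $\PG(n,q)$ has
$p$-rank
\[\binom{p+n-1}{n}^h+1-k.\]
\end{theorem}

Now let $\mathcal O$ be a hyperoval in $\PG(2,q)$ with $q=2^m$, and
remove one of its points to obtain a cap $\mathcal S$ with $k=q+1$. No
line meets $\mathcal O$ in exactly one point, so the lines missing
$\mathcal S$ are the external lines of $\mathcal O$. In the matrix of
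Theorem~\ref{th:cap}, the columns of the points of $\mathcal O$ are
zero, and the other columns form the incidence matrix of the oval
design. Its rank is $3^m+1-(q+1)$, which proves Carpenter's conjecture.

\begin{corollary}
 \label{cor:Carp}
For $m\geq 2$, the oval design of every hyperoval in $\PG(2,2^m)$ has
$2$-rank $3^m-2^m$. Equivalently, so does the design of every maximal
arc of degree $2^{m-1}$ in $\PG(2,2^m)$.
\end{corollary}

The bound $k\leq q+1$ in Theorem~\ref{th:cap} cannot be raised. For a
hyperoval, $k=q+2$ but the rank is the same as for $k=q+1$.

\section{Oval Designs from Symplectic Semifield Planes}
In this section, $q=2^m$ with $m\geq 2$, $V=\F_2^m$ has the standard
basis $e_1,\dots,e_m$ and dot product, and $W=V\times V$. Take an
$m$-dimensional space $\mathcal M$ of symmetric $m\times m$ matrices
over $\F_2$ whose nonzero members are all nonsingular. The subspaces
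$x=0$ and $y=Mx$ with $M\in\mathcal M$ form a spread $\Sigma$ of $W$.
Each of them is totally isotropic for the nondegenerate alternating form
\[\omega\big((x,y),(x',y')\big)=x\cdot y'+x'\cdot y.\]
Their cosets are the lines of an affine plane of order $q$, called a
{\em symplectic semifield plane}. Kantor and Williams \cite{KaWi04}
showed that the number of these planes is not bounded by any polynomial
in $q$.

\begin{theorem}[\cite{An54}]
 \label{th:kernel}
The linear maps $T:W\to W$ with $T(S)\subseteq S$ for all $S\in\Sigma$
form a field, called the kernel. Its order is $2^\kappa$, where $\kappa$
divides $m$, and the plane is Desarguesian if and only if $\kappa=m$.
\end{theorem}

Denote by $d(M)\in V$ the diagonal of $M$. Then
$x\cdot Mx=d(M)\cdot x$. For $x\neq 0$, the map $M\mapsto Mx$ is a
bijection from $\mathcal M$ to $V$, so $d(M)\cdot x\neq 0$ for some $M$.
Hence, the image of the linear map $d:\mathcal M\to V$ lies in no
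hyperplane, and $d$ is bijective. For $z\in V$, we write $M_z$ for the
member of $\mathcal M$ with diagonal $z$.

Take the quadratic bent function $Q(x,y)=x\cdot y$ and its support
\[\mathcal K=\{(x,y)\in W\mid Q(x,y)=1\}.\]
On the line $y=M_zx+b$, the function $Q$ equals $(z+b)\cdot x$, and on
the line $x=b$ it equals $b\cdot y$. Therefore, $Q$ vanishes on $q+1$
lines and is balanced on all the others. This means that $\mathcal K$ is
a maximal arc of degree $q/2$. The $q+1$ lines form the completely
regular line oval studied by Kantor \cite{Ka75} and Maschietti
\cite{Ma03}. Denote by $\mathcal D$ the oval design that the lines
induce on $\mathcal K$.

Let $C$ be the span of the Boolean functions $Q\cdot 1_L$, where $1_L$
is the indicator of a line $L$. Then $\dim C=\rk_2\mathcal D$. We use
the notation of Subsection~\ref{subsec:lead}, in which $[Q]_2=\omega$.
Let $\mathcal A_r\subseteq\Lambda_r$ be the span of all products
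$\lambda_1\cdots\lambda_r$ of linear forms that vanish on a common
member $S$ of $\Sigma$, with $\mathcal A_0=\F_2$. As a Boolean function,
such a product is constant on the cosets of $S$, so it is a sum of
indicators of lines. Thus, $Q\lambda_1\cdots\lambda_r\in C$, and
(\ref{eq:graded}) gives
\begin{equation}
 \label{eq:sum}
\rk_2\mathcal D\geq\sum_{r=0}^{m-1}\dim\omega\mathcal A_r.
\end{equation}

We now estimate the terms of this sum. First, observe that
\begin{equation}
 \label{eq:iso}
\mbox{if $r<m$, $\varphi\in\Lambda_r$ and $\omega\varphi=0$, then
$\varphi$ vanishes on totally isotropic subspaces.}
\end{equation}
Indeed, let $v_1,\dots,v_r$ be a basis of a totally isotropic subspace
$U$. The form $\omega$ is nondegenerate on $U^\perp/U$, which has
dimension $2(m-r)>0$. Hence, there are $v,v'\in U^\perp$ with
$\omega(v,v')=1$, and by (\ref{eq:wedge}),
\[\varphi(v_1,\dots,v_r)=(\omega\varphi)(v_1,\dots,v_r,v,v')=0.\]

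Fix $r$ with $1\leq r<m$. The letters $A$ and $B$ will denote
$r$-subsets of $\{1,\dots,m\}$. Let $f_{B,A}(z)$ be the minor of $M_z$
with rows $B$ and columns $A$. This is a Boolean function of degree at
most $r$, since $M_z$ is linear in $z$. Put $f_B=(f_{B,A})_A$, and let
$\mathcal T$ be the span of all translates $z\mapsto f_B(z+z')$ of these
vector functions. The product
\[\prod_{b\in B}(y+M_{z'}x)_b\in\mathcal A_r\]
takes the value $f_{B,A}(z+z')$ at the vectors $(e_a,M_ze_a)$, $a\in A$,
which span a totally isotropic subspace. Evaluation at all these tuples
is therefore a linear map on $\mathcal A_r$ whose image contains
$\mathcal T$. By (\ref{eq:iso}), it kills every $\varphi$ with
$\omega\varphi=0$, so
\begin{equation}
 \label{eq:T}
\dim\omega\mathcal A_r\geq\dim\mathcal T.
\end{equation}

Let $F_{B,A}$ be the part of degree $r$ of the reduced polynomial of
$f_{B,A}$, and put $F_B=(F_{B,A})_A$. On reduced polynomials, the
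difference operator $f(z)\mapsto f(z+e_i)+f(z)$ is the partial
derivative $\partial_i$. Hence, $\mathcal T$ contains $\partial^Jf_B$
for every set $J$, where $\partial^J=\prod_{i\in J}\partial_i$. This
function has degree at most $r-|J|$, and its part of that degree is
$\partial^JF_B$. By (\ref{eq:graded}),
\begin{equation}
 \label{eq:deriv}
\dim\mathcal T\geq\sum_{j=0}^r\dim\big\langle\partial^JF_B\ :\ |J|=j,\ |B|=r\big\rangle.
\end{equation}

We have $F_{B,A}=F_{A,B}$ because $M_z$ is symmetric. Further,
\begin{equation}
 \label{eq:diag}
F_{A,A}=\prod_{a\in A}z_a.
\end{equation}
To see this, expand the principal minor $f_{A,A}$. The terms of a
permutation and of its inverse are equal, so only the permutations equal
to their inverses contribute. The identity gives the right-hand side of
(\ref{eq:diag}). Any other such term contains a factor
$(M_z)_{ab}(M_z)_{ba}=(M_z)_{ab}^2$. As a Boolean function, this factor
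equals $(M_z)_{ab}$, so the term has degree at most $r-1$.

The next step uses generic anisotropy in characteristic two, an idea
introduced by Papadakis and Petrotou \cite{PaPe20} for face rings of
spheres. Extend the scalars to the field $K=\F_2(u_{s,i})$, where the
$u_{s,i}$ with $1\leq s\leq r$ and $1\leq i\leq m$ are independent
indeterminates. This does not change the dimensions in
(\ref{eq:deriv}). The operators
\[D_s=\sum_{i=1}^m u_{s,i}\partial_i,\qquad 1\leq s\leq r,\]
commute and satisfy $D_s^2=0$. Define a symmetric matrix $G$ over $K$ by
\[G_{B,A}=D_1\cdots D_rF_{B,A}.\]
By (\ref{eq:diag}), $G_{A,A}$ is the minor $u_A$ of the matrix
$(u_{s,i})$ with columns $A$, since permanents and determinants agree in
characteristic two. The squarefree monomials in the $u_{s,i}$ form a
basis of $K$ over its subfield of squares. Each $u_A$ is a nonempty sum
of such monomials, and different minors have no monomial in common.
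Thus, the $u_A$ are linearly independent over the subfield of squares.
If $G\theta=0$ for a vector $\theta$ over $K$, then
\[0=\theta^{\rm T}G\theta=\sum_A\theta_A^2u_A,\]
and so $\theta=0$. Therefore, $G$ is nonsingular.

For a $j$-subset $H$ of $\{1,\dots,r\}$, write $D^H=\prod_{s\in H}D_s$.
The vectors $D^HF_B$ lie in the $K$-span of the $j$th space in
(\ref{eq:deriv}). Suppose that
\[\sum_{H,B}\gamma_{H,B}D^HF_B=0\quad\mbox{with}\quad\gamma_{H,B}\in K.\]
Fix $H_0$ and apply the product of all $D_s$ with $s\notin H_0$. Every
$H\neq H_0$ contains such an $s$, so its terms disappear. What remains
is $\sum_B\gamma_{H_0,B}G_{B,A}=0$ for all $A$, whence all
$\gamma_{H_0,B}$ are zero. Consequently, the $j$th space in
(\ref{eq:deriv}) has dimension at least $\binom rj\binom mr$. Summing
over $j$ and using (\ref{eq:T}), we obtain
\begin{equation}
 \label{eq:main}
\dim\omega\mathcal A_r\geq 2^r\binom mr\quad\mbox{for}\quad 0\leq r<m,
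\end{equation}
the case $r=0$ being trivial. The right-hand sides of (\ref{eq:main})
add up to $3^m-2^m$. It remains to distinguish two cases according to
the kernel.

\subsection{$\kappa=m$}
Here the plane is Desarguesian, and $\mathcal K$ is a maximal arc of
degree $q/2$ in $\PG(2,q)$. By Corollary~\ref{cor:Carp}, the $2$-rank of
$\mathcal D$ is exactly $3^m-2^m$.

\subsection{$\kappa<m$}
Here $m\geq 3$, since the plane of order $4$ is unique. We improve
(\ref{eq:main}) for $r=2$.

Identify $W^*$ with $W$ by means of $\omega$. The linear forms vanishing
on $S\in\Sigma$ then correspond to $S^\perp=S$. Hence, the annihilator
of $\mathcal A_2$ in the dual of $\Lambda_2$ is the space of alternating
forms $\beta$ on $W$ for which every $S\in\Sigma$ is totally isotropic.
Write $\beta(v,v')=\omega(Tv,v')$. Then $T(S)\subseteq S^\perp=S$ for
all $S$, so $T$ lies in the kernel. By Theorem~\ref{th:kernel},
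\[\dim\mathcal A_2\geq\binom{2m}{2}-\kappa.\]

Now suppose that $\varphi\in\Lambda_2$ and $\omega\varphi=0$. Write
$\varphi(v,v')=\omega(Tv,v')$. By (\ref{eq:iso}), we have
$\varphi(v,v')=0$ whenever $\omega(v,v')=0$. Thus, $Tv$ is a multiple of
$v$ for every $v$. So $T$ is a scalar and $\varphi\in\{0,\omega\}$. It
follows that
\[\dim\omega\mathcal A_2\geq\binom{2m}{2}-\kappa-1=2^2\binom m2+(m-\kappa-1).\]
Since $\kappa$ is a proper divisor of $m\geq 3$, the last term is
positive. We insert this bound, and (\ref{eq:main}) for $r\neq 2$, into
(\ref{eq:sum}). The resulting rank exceeds $3^m-2^m$, so
Corollary~\ref{cor:Carp} excludes an embedding in $\PG(2,q)$. The two
cases together give the following result.

\begin{theorem}
 \label{th:sympl}
Let $\mathcal D$ be the oval design on the quadric $x\cdot y=1$ in a
symplectic semifield plane of order $2^m$, $m\geq 2$, whose kernel has
order $2^\kappa$. If the plane is Desarguesian, then
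$\rk_2\mathcal D=3^m-2^m$. Otherwise,
\[\rk_2\mathcal D\geq 3^m-2^m+(m-\kappa-1)>3^m-2^m\]
and $\mathcal D$ cannot be embedded in $\PG(2,2^m)$ as a maximal arc. In
particular, Tonchev's conjecture holds for all these designs.
\end{theorem}

\end{document}
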